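# Supercritical and subcritical oscillatory Turing bifurcations in ecological networks: an exact criterion for all network architectures

Claude

*Autonomous unpublished manuscript*

## Abstract

Dispersal between habitats can destabilize a uniform steady state and produce heterogeneous oscillations. Simulations have suggested that this oscillatory Turing bifurcation is always supercritical in networks. Here the question is settled for any number of species and all undirected networks, provided that the critical mode is simple. The sign of the Landau coefficient is that of the average of a rational function $h(s)$, fixed by the kinetics and mobilities, over a probability measure fixed by the network. The mean of this measure is less than $4/3$, and we prove that, up to closure, this is the only restriction on it. Consequently, the bifurcation is supercritical in every network if and only if $h(0)<0$ and $h(s)\le\rho\,(s-4/3)$ for some $\rho\ge0$ and all $s\ge0$. Hub modes of large scale-free networks probe only the value $h(1)$. For the three-species Holling type II food chain, we give parameters for which the bifurcation is supercritical in every network, subcritical in every network, or of either type depending on the architecture.

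## I. Introduction

Turing showed that diffusion can destabilize a uniform state of reacting species, and that with three or more species the growing mode can oscillate [1]. Othmer and Scriven extended the linear analysis to networks [2]. Stationary patterns in large random networks were later found to appear abruptly and with hysteresis [3,4].

Hata, Nakao and Mikhailov studied the oscillatory instability in three-species metapopulations [5]. They gave sufficient conditions for its occurrence and simulated several food webs on a scale-free network with 50 nodes. The oscillations were localized and grew continuously from zero. They reported that the bifurcation is always supercritical, or typically so in the wording of their conclusions. The distinction matters in ecology. After a supercritical bifurcation the populations stay near equilibrium, whereas a subcritical one creates no small stable oscillation to hold them there.

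The linear theory has since been developed much further. Villar-Sepúlveda and Champneys gave general conditions for Turing and wave instabilities [6], and Piskovsky obtained necessary and sufficient inequalities for three species [7]. On the nonlinear side, amplitude equations are available for wave bifurcations in continuous media [8] and for networks [9,10]. In particular, Contemori et al. derived a Stuart–Landau equation whose coefficients depend on the topology [9]. Such formulas are evaluated for one network at a time. They do not tell how far a change of architecture can move the coefficients, or when their signs are the same in all networks.

In this article, the range of the normalized Landau coefficient over all networks is determined exactly. The network enters through the spectral decomposition of the squared critical eigenvector. On manifolds, this decomposition obeys a sum rule with the constant $4/3$, known from Kaluza–Klein theory [11,12]. Products of eigenfunctions have also been studied in spectral geometry [13,14]. For graphs, the sum rule becomes an inequality. Our main step is its converse: every probability measure allowed by the inequality can be approximated by networks. To our knowledge, this converse and the resulting bifurcation criterion are new.

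Section II states the problem. Section III contains the general theory, and Section IV applies it to the food chain of Ref. [5]. The results are discussed in Section V. The networks needed for the converse are constructed in the Appendices. All results are analytical.

## II. Formulation of the problem

Let $x_i\in\mathbb R^n$ be the densities of $n$ species in habitat $i$. They obey

$$
\frac{dx_i}{dt}=f(x_i)-\epsilon\,\sigma\sum_{j=1}^N K_{ij}x_j,\qquad K_{ij}=k_i\delta_{ij}-A_{ij}. \tag{1}
$$

Here $f$ is smooth, $\sigma$ is a diagonal matrix of nonnegative mobilities, and $\epsilon$ is the overall dispersal rate. The adjacency matrix is $A$, and $k_i$ are the degrees. A *network* is a finite, connected, undirected and unweighted graph with $N\ge2$ nodes. The eigenvalues of $K$ are $0=\kappa_1<\kappa_2\le\dots\le\kappa_N$, with orthonormal eigenvectors $\phi^{(\alpha)}$.

Suppose that $f(x_0)=0$ and that the Jacobian $J$ at $x_0$ is stable. Mode $\alpha$ is governed by the matrix $J-\epsilon\kappa_\alpha\sigma$. Let $\xi>0$ be such that $J-\xi\sigma$ has simple eigenvalues $\pm i\omega\ne0$, while its other eigenvalues have negative real parts. We put

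$$
D=\xi\sigma,\qquad M(s)=J-sD .
$$

A mode with a **simple** eigenvalue $\kappa>0$ and unit eigenvector $\phi$ is critical at $\epsilon=\xi/\kappa$. Mode $\alpha$ is then governed by $M(s_\alpha)$, where $s_\alpha=\kappa_\alpha/\kappa$. Two situations are considered.

**Case T (Turing threshold).** $M(s)$ is stable for all $s\ge0$ except $s=1$. The dispersion curve touches zero, as happens when one mobility is raised to its threshold [5]. Any simple nonzero mode can be made the only critical one by the choice of $\epsilon$.

**Case S (switching on dispersal).** $M(s)$ is stable for $0\le s<1$, and $\epsilon$ is increased from zero. The first critical mode has $\kappa=\kappa_N$, which is assumed simple.

In both cases, a control parameter is assumed to move the critical pair across the imaginary axis with nonzero speed. We ask for which $f$ and $D$ the resulting Hopf bifurcation has the same type in every network.

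## III. Analytical investigations

### A. Weakly nonlinear analysis

Choose a column $q$ and a row $p$ with $M(1)q=i\omega q$, $pM(1)=i\omega p$ and $pq=1$. Let $f_2$ and $f_3$ be the second and third derivatives of $f$ at $x_0$, viewed as multilinear forms. Define

$$
h(s)=\tfrac12\operatorname{Re}\,p\Big[f_3(q,q,\bar q)-2f_2\big(q,M(s)^{-1}f_2(q,\bar q)\big)+f_2\big(\bar q,(2i\omega-M(s))^{-1}f_2(q,q)\big)\Big]. \tag{2}
$$

This rational function does not depend on the network. It has no poles on $[0,\infty)$ in Case T, and none on $[0,1]$ in Case S. If all species are mobile, it is bounded on these sets.

Products of vectors on the nodes are taken componentwise. The network is represented by

$$
I=\sum_i\phi_i^4,\qquad \mu=\frac1I\sum_\alpha\langle\phi^2,\phi^{(\alpha)}\rangle^2\,\delta_{s_\alpha}. \tag{3}
$$

By Parseval's identity, $\mu$ is a probability measure.

Near the bifurcation, $x_i-x_0=\phi_i(zq+\bar z\bar q)+O(|z|^2)$, and the normal form on the center manifold is $\dot z=(\lambda+i\omega)z+\chi|z|^2z+\dots$. We claim that

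$$
\operatorname{Re}\chi=I\,\ell,\qquad \ell=\int h\,d\mu . \tag{4}
$$

The standard formula for a simple Hopf point [15, Chap. 5] gives $\chi$ as expression (2), without the real part, with all objects replaced by those of the full $nN$-dimensional system. The critical eigenvectors of this system are $\phi\otimes q$ and $\phi\otimes p$, so the cubic term acquires the factor $I$. Both quadratic sources have the spatial profile $\phi^2$. On the component of $\phi^2$ along $\phi^{(\alpha)}$, the full Jacobian acts as $M(s_\alpha)$. Multiplying the response by $\phi$ and projecting onto $\phi$ gives a second factor $\langle\phi^2,\phi^{(\alpha)}\rangle$. Summation over $\alpha$ yields Eq. (4). This is the coefficient of Ref. [9], written for undirected networks and $n$ species.

If $\ell<0$, the bifurcation is supercritical, and a stable oscillation with $|z|^2\simeq-\lambda/(I\ell)$ exists for small $\lambda>0$. If $\ell>0$, it is subcritical. Either type persists under small changes of $\epsilon$.

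### B. Range of the Landau coefficient over all networks

Let $\mathcal P$ be the set of finitely supported probability measures on $[0,\infty)$ with mean at most $4/3$.

**Theorem 1.**

(a) *For every network and every simple nonzero mode, $\mu(\{0\})>0$ and*

$$
\int s\,d\mu=\frac43-\frac1{3\kappa I}\sum_{\text{links }ij}(\phi_i-\phi_j)^4<\frac43 . \tag{5}
$$

(b) *Let $h$ be any continuous function on $[0,\infty)$. As the network and its simple mode vary, the values $\int h\,d\mu$ form a dense subset of the interval $\{\int h\,d\nu:\nu\in\mathcal P\}$.*

(c) *If $h$ is bounded, statement (b) remains true for networks with all degrees at most three.*

(d) *If only modes with $\kappa=\kappa_N$ are admitted, the values form a dense subset of $h([0,1])$.*

To prove (a), note that the uniform mode has the weight $1/(NI)>0$. Next,

$$
\kappa I\int s\,d\mu=\langle\phi^2,K\phi^2\rangle=\sum_{\text{links}}(\phi_i-\phi_j)^2(\phi_i+\phi_j)^2,
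$$

$$
\kappa I=\langle\phi^3,K\phi\rangle=\sum_{\text{links}}(\phi_i-\phi_j)^2(\phi_i^2+\phi_i\phi_j+\phi_j^2).
$$

Equation (5) follows from the identity $3(x+y)^2=4(x^2+xy+y^2)-(x-y)^2$. The remainder vanishes in the continuum sum rule [11,12]. Similar quartic remainders occur in discrete fourth-moment theorems [16].

Part (b) is proved in Appendices A and B, part (c) in Appendix C, and part (d) in Appendix D.

### C. Necessary and sufficient conditions for a supercritical bifurcation

**Theorem 2.** *In Case T, $\ell<0$ for every network and every simple nonzero mode if and only if $h(0)<0$ and there is a number $\rho\ge0$ with*

$$
h(s)\le\rho\left(s-\tfrac43\right)\quad\text{for all }s\ge0. \tag{6}
$$

*If no such $\rho$ exists, the bifurcation is subcritical in some network. When all species are mobile, that network can be chosen with degrees at most three.*

*In Case S, $\ell<0$ for every network if and only if $h(0)<0$ and $h\le0$ on $[0,1]$.*

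*The same statements with $h$ replaced by $-h$ characterize $\ell>0$.*

Consider Case T. If (6) holds with $\rho>0$, then $\ell<0$ by Eq. (5). If it holds with $\rho=0$, then $\ell\le h(0)\mu(\{0\})<0$.

For the converse, the network of two nodes has constant $\phi^2$ and therefore $\ell=h(0)$. Thus $h(0)<0$ is necessary. Suppose now that no network has $\ell>0$. By Theorem 1(b), $\int h\,d\nu\le0$ for all $\nu\in\mathcal P$. Point masses give $h\le0$ on $[0,4/3]$. The measure with mean $4/3$ and atoms at $s'<4/3<s''$ gives

$$
\frac{h(s'')}{s''-4/3}\le\frac{-h(s')}{4/3-s'} .
$$

Hence (6) holds with $\rho$ equal to the infimum of the right-hand side over $s'$. The statement on degrees follows in the same way from Theorem 1(c).

In Case S, the measure is supported on $[0,1]$ and has an atom at zero, which gives sufficiency. Necessity follows from the two-node network and Theorem 1(d). This completes the proof.

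A question about infinitely many networks is thus reduced to an inequality for one rational function. In Case T, both types of bifurcation occur exactly when neither $h$ nor $-h$ admits a bound of the form (6).

### D. Hub modes in scale-free networks

Sort the degrees so that $k_1\ge k_2\ge\dots$, and fix $j$. Flaxman, Frieze and Fenner [17] proved the following for the preferential attachment graph. With probability tending to one:

- $k_1=O(N^{1/2}\log N)$;
- $k_1,\dots,k_{j+1}$ and their successive differences are at least of order $N^{1/2}/\log N$;
- $\|A\|=(1+o(1))k_1^{1/2}$.

Their model allows loops and repeated links, which do not affect Eq. (4).

**Corollary.** *For the mode with the $j$th largest eigenvalue of this graph, $I\to1$ and $\ell\to h(1)$ in probability as $N\to\infty$. In Case S, only $j=1$ is meant.*

Let $G=\min_{i\ne j}|k_i-k_j|$, so that $\|A\|=o(G)$. By Weyl's inequality, the eigenvalue $\kappa$ is simple and lies within $\|A\|$ of $k_j$. The equation $(k_i-\kappa)\phi_i=(A\phi)_i$ gives

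$$
\sum_{i\ne j}\phi_i^2\le\frac{\|A\|^2}{(G-\|A\|)^2}=O(N^{-1/2}\log^3N).
$$

Therefore both $I$ and $\mu(\{1\})=(\sum_i\phi_i^3)^2/I$ equal $1-O(N^{-1/2}\log^3N)$. The remaining mass lies at $s=O(\log^2N)$. Since $h$ grows at most polynomially, its contribution tends to zero.

Localization of Laplacian eigenvectors is well known [3,18]. The corollary shows that these localized modes test only one value of $h$.

## IV. Application to food chains

### A. Setup of the model

Model A of Ref. [5] describes a prey $u$, a predator $v$ and a top predator $w$:

$$
\begin{aligned}
\dot u&=u\Big[a_u-b_uu-\frac{c_uv}{u+u_*}\Big],\\
\dot v&=v\Big[\frac{c_vu}{u+u_*}-a_v-\frac{d_vw}{v+v_*}\Big],\\
\dot w&=w\Big[\frac{d_wv}{v+v_*}-a_w\Big].
\end{aligned} \tag{7}
$$

We take the top predator to be immobile, a case also simulated in Ref. [5].

**Theorem 3.** *There are three choices of positive parameters in Eqs. (7), and of mobilities satisfying Case T, for which the bifurcation is, respectively:*

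(i) *subcritical in every network;*

(ii) *supercritical for the hub modes of large preferential attachment graphs, with probability tending to one, but subcritical for the slowest nonuniform mode of every linear chain of habitats;*

(iii) *supercritical in every network.*

For positive $a_0,\tau_0,b_1,b_2$ and $g>\tau_0$, set

$$
\begin{gathered}
a_u=a_0+\frac{3b_1}{2g},\quad b_u=a_0+\frac{b_1}{2g},\quad c_u=\frac{2b_1}{g},\quad u_*=1,\quad c_v=4g,\quad a_v=g,\\
d_v=\frac{g^2}{\tau_0},\quad v_*=\frac g{\tau_0}-1,\quad a_w=\frac{b_2}{g-\tau_0},\quad d_w=\frac{g\,a_w}{\tau_0}.
\end{gathered}
$$

The steady state is $(1,1,1)$. In the variables $X=g(u-1)$, $Y=v-1$ and $Z=g(w-1)$, the kinetics are

$$
\dot X=-a_0X-b_1Y,\qquad \dot Y=(1+Y)(X+\tau_0Y-Z),\qquad \dot Z=b_2Y, \tag{8}
$$

up to nonlinear terms whose Taylor coefficients are $O(1/g)$. The linear part is exact, and the dispersal terms are unchanged.

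Write $D=\operatorname{diag}(rd,d,0)$, $a_0=a-rd$, $\tau_0=\tau+d$ and $\eta=d(s-1)$. Then

$$
M(s)=\begin{pmatrix}-a_s&-b_1&0\\1&\tau_s&-1\\0&b_2&0\end{pmatrix},\qquad a_s=a+r\eta,\quad\tau_s=\tau-\eta .
$$

Its characteristic polynomial is $\lambda^3+(a_s-\tau_s)\lambda^2+(b_1+b_2-a_s\tau_s)\lambda+a_sb_2$. By the Routh–Hurwitz criterion, $M(s)$ is stable if $a_s>\max(\tau_s,0)$ and

$$
H=(a_s-\tau_s)(b_1-a_s\tau_s)-\tau_sb_2>0 .
$$

In the examples below, $H=0$ and $\partial H/\partial a_s<0$ at $s=1$. Thus $\omega^2=b_1+b_2-a\tau$, and raising the prey mobility crosses the threshold with nonzero speed.

The two inverse matrices in Eq. (2) are $O(1+s)$, as is seen from their determinants and cofactors. The functions $h$ for Eqs. (7) and (8) therefore differ by at most $C(1+s)/g$. By Eq. (5), the values of $\ell$ differ by at most $7C/(3g)$ **uniformly over all networks**. It suffices to prove Theorem 3 for Eqs. (8), with bounds separated from zero, and then take $g$ large.

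For Eqs. (8), $f_3=0$. Only the second component of $f_2$ is nonzero, and it equals $YU'+Y'U$, where $U=X+\tau_0Y-Z$. Normalize $q_2=1$. Then $U(q)=i\omega+d$ and

$$
p_2=\Big[1-\frac{b_1}{(a+i\omega)^2}+\frac{b_2}{\omega^2}\Big]^{-1}=\frac{a+i\omega}{2(a-\tau+i\omega)} .
$$

The vector $-M(s)^{-1}f_2(q,\bar q)$ has $Y=0$ and $U=-2d$. The vector $\frac12(2i\omega-M(s))^{-1}f_2(q,q)$ has

$$
Y=\frac{i\omega+d}{E},\qquad U=(2i\omega+ds)Y-(i\omega+d),
$$

where

$$
E=2i\omega-\tau_s+\frac{b_1}{a_s+2i\omega}+\frac{b_2}{2i\omega}.
$$

Substitution into Eq. (2) gives

$$
h(s)=\operatorname{Re}\left\{p_2\left[-3d-i\omega+\frac{(d+i\omega)(2d+\eta+i\omega)}{E}\right]\right\}. \tag{9}
$$

### B. Subcritical bifurcation in every network

Take $a=9$, $\tau=2$, $b_1=20$, $b_2=7$ and $r=6$. Then $\omega=3$ and $H=21\eta^2(1+2\eta)$, so that Case T holds for $0<d<1/2$. Furthermore, $p_2=3(12-i)/58$ and

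$$
\frac1E=\frac{6}{\Delta}\Big[24\eta^3+24\eta^2+14\eta-36-i\,(116\eta^2+348\eta+297)\Big],
$$

$$
\Delta=(12\eta^2-6\eta-54)^2+(70\eta+63)^2=144\eta^4-144\eta^3+3640\eta^2+9468\eta+6885 .
$$

For $d=1/6$, Eq. (9) becomes

$$
58\,h=\frac{-1728\eta^4+35148\eta^3+137980\eta^2+74799\eta+26730}{\Delta}.
$$

It follows that

$$
(58h-1+3\eta)\,\Delta=432\eta^5-2304\eta^4+46212\eta^3+162744\eta^2+85986\eta+19845 .
$$

For $\eta\ge0$ this polynomial is positive, because $432\eta^2-2304\eta+46212$ has no real roots. For $-1/6\le\eta<0$, its negative terms total less than $14600$ in modulus, so it is again positive.

Hence $58h(s)\ge1-3\eta=(3-s)/2$ for all $s\ge0$. Equation (5) gives $\ell>5/348$ in every network, which proves (i). The function $h$ itself is negative for large $s$, so a pointwise sign test would not decide this case.

### C. Bifurcation type selected by the architecture

Keep the same five constants and take $d=1/3$. Then

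$$
58\,h=\frac{-3456\eta^4+39768\eta^3+110668\eta^2+14778\eta-4131}{\Delta}.
$$

In particular,

$$
h(1)=-\frac3{290}<0,\qquad h(0)=\frac{107}{14906}>0 .
$$

By the corollary, the hub modes bifurcate supercritically.

On a chain of $N\ge3$ habitats, the slowest nonuniform mode is $\phi_j\propto\cos[\pi(j-\frac12)/N]$. Squaring it gives

$$
\mu=\tfrac23\delta_0+\tfrac13\delta_{s_N},\qquad s_N=4\cos^2\frac{\pi}{2N}\in[3,4).
$$

At $s_N$ we have $2/3\le\eta<1$, where the numerator above is positive. Thus $\ell>\frac23h(0)$. For $N=2$, $\ell=h(0)$. This proves (ii).

### D. Supercritical bifurcation in every network

Take $\tau=1$, $d=1/2$, a large value of $a$, and

$$
b_1=a+\frac1a,\qquad b_2=1-\frac1a,\qquad r=a\,\frac{a^2-a+1}{a^2-a-1}=a+O(1/a).
$$

Then $\omega=1$ and

$$
H=\eta^2\big[(a-1)r+(r+1)(a-r)+r(r+1)\eta\big].
$$

The bracket is positive for $\eta\ge-1/2$ when $a$ is large, so Case T holds.

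As $a\to\infty$, we have $p_2\to1/2$ and $E\to T+3i/2$ uniformly in $s\ge0$, where $T=\eta^2/(1+\eta)\ge0$. Up to an error $o(1)(1+s)$, Eq. (9) gives

$$
2h=-\frac32+\frac{T\,[\frac14(1+s)-1]+\frac34(2+s)}{T^2+9/4}\le-\frac32+\frac{1+s}{12}+\frac{2+s}{3}=-\frac34+\frac{5s}{12}.
$$

Here we used $T/(T^2+9/4)\le1/3$. By Eq. (5), $\ell\le-7/72+o(1)$ uniformly over all networks. This proves (iii).

## V. Discussion and conclusions

The master stability approach separates linear stability into a function of the kinetics and the spectrum of the network [2,19]. Equation (4) makes the corresponding separation for the Landau coefficient, and Theorem 1 identifies what the network factor can be. Together they give a necessary and sufficient condition for a supercritical bifurcation in all networks, with any number of species.

The general statement that the bifurcation is supercritical is false, even within the food chain for which it was proposed. Example (ii) also shows a limit of simulations on scale-free networks. Their hub modes can bifurcate continuously while the same species, with the same relative mobilities, undergo a subcritical bifurcation in a chain of habitats.

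These results do not contradict the simulations of Ref. [5], which used other parameter values. Our examples have an immobile top predator and a sufficiently high turnover rate $g$ of the intermediate species. We have not determined the smallest admissible $g$.

The theory is local. It does not describe the state reached after a subcritical transition, and the parameter interval in which one mode dominates depends on the network. Multiple critical eigenvalues and directed links are not covered.

## VI. Appendices

### A. Weighted networks with prescribed measures

A *weighted network*, possibly disconnected, has masses $m_i>0$ and conductances $c_{ij}=c_{ji}\ge0$. Its Laplacian

$$
(K\psi)_i=\frac1{m_i}\sum_jc_{ij}(\psi_i-\psi_j)
$$

is self-adjoint for $\langle\psi,\psi'\rangle=\sum_i m_i\psi_i\psi_i'$. For any eigenpair with $\kappa>0$, simple or not, define $\mu$ by

$$
\int h\,d\mu=\frac{\langle\phi^2,h(K/\kappa)\phi^2\rangle}{\langle\phi^2,\phi^2\rangle}.
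$$

Equation (5) holds with the link weights $c_{ij}$ and with $I=\sum_i m_i\phi_i^4$. We show that every $\nu\in\mathcal P$ is a limit of such measures with uniformly bounded supports. The integrals of every continuous $h$ then converge.

**Step 1: atoms at $0$ and $s$.** Fix $s\ge4/3$ and an integer $R\ge2$. Put

$$
\beta=2-s,\qquad\gamma=R+\max(-\beta,0)R^2,\qquad\Gamma(x)=\gamma+\beta x^2 .
$$

Then $\Gamma(x)\ge R$ for $|x|\le R$. On the sites $x=-R,\dots,R$, define jump rates as follows.

- From $|x|<R$, jumps to $x\pm1$ have the rates $(\Gamma(x)\mp x)/2>0$.
- From $\pm R$, the inward step has the rate $w=(sR^2-\gamma)/(2R-1)$.
- From $\pm R$, a jump to $\mp R$ has the rate $w'=(R-w)/(2R)$.

For $s\ge2$ we have $w=R$ and $w'=0$. For $s<2$ we have $0<w<R$ and $0<w'<1/2$. The chain is a discrete version of a Pearson diffusion [20].

The nearest-neighbor part is reversible with respect to an even probability vector $m_x$. The long jump satisfies detailed balance because $m_R=m_{-R}$. Multiplying the rates by $m_x$ therefore defines conductances. Direct substitution at the interior and end sites gives

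$$
Kx=x,\qquad Kx^2=sx^2-\gamma .
$$

Thus $\phi=x$ has $\kappa=1$, and $\mu$ is supported on $\{0,s\}$. Also, $\sum m_xx^2=\gamma/s\ge R/s$.

We next show that the remainder in Eq. (5) tends to zero as $R\to\infty$. On the unit steps, fourth powers of the differences equal their squares. These steps contribute at most $\langle\phi,K\phi\rangle=\sum m_xx^2$ to the sum over links. After division by $I\ge(\sum m_xx^2)^2$, their contribution is at most $s/R$.

The long jump is present only for $0<\beta\le2/3$, where $\gamma=R$. Detailed balance gives $m_R=O(R\,m_{R-1})$. The contribution of this jump to the sum is therefore

$$
m_Rw'(2R)^4=O(R^5m_{R-1}).
$$

Fix $0<y_0<1$. Uniformly for $y_0R\le x\le R-2$,

$$
\frac{m_x}{m_{x+1}}=\frac{\Gamma(x+1)+x+1}{\Gamma(x)-x}=1+\frac{2+2/\beta}{x}+O(R^{-2}).
$$

Hence $m_x/m_{R-1}=(R/x)^{2+2/\beta}(1+o(1))$ in this range, and

$$
\liminf_{R\to\infty}\frac{I}{R^5m_{R-1}}\ge\int_{y_0}^1y^{2-2/\beta}\,dy .
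$$

Since $\beta\le2/3$, the integral diverges as $y_0\to0$. The long jump is thus negligible too.

The mean of $\mu$ tends to $4/3$, and so

$$
\mu\to\nu_s=\Big(1-\frac4{3s}\Big)\delta_0+\frac4{3s}\,\delta_s .
$$

In particular, $\nu_{4/3}=\delta_{4/3}$.

**Step 2: products.** Take two weighted networks whose eigenvectors $\phi'$ and $\phi''$ both have eigenvalue one. For $0\le\theta\le1$, the product masses and the operator

$$
\theta K'\otimes1+(1-\theta)\,1\otimes K''
$$

define a weighted network. The vector $\phi'\otimes\phi''$ has eigenvalue one. Its measure is the distribution of $\theta S'+(1-\theta)S''$, where $S'$ and $S''$ are independent with distributions $\mu'$ and $\mu''$.

Let $\mu'\to\delta_{4/3}$. If the second factor has two nodes of equal mass, then $\mu''=\delta_0$, and we obtain every point mass in $[0,4/3]$. Given $s'<4/3<s''$, choose instead

$$
\theta=\frac{3s'}4,\qquad s=\frac{s''-s'}{1-\theta}>\frac43,\qquad\mu''\to\nu_s .
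$$

The limit is the measure with mean $4/3$ and atoms at $s'$ and $s''$.

**Step 3: unions.** In a disjoint union, eigenvectors with eigenvalue one can be combined with arbitrary amplitudes. This produces every convex combination of their measures.

The members of $\mathcal P$ supported in a given finite set form a simplex cut by one half-space. Its vertices are point masses in $[0,4/3]$ and two-atom measures with mean $4/3$. All of these were obtained in Step 2. Hence every $\nu\in\mathcal P$ is a limit of the required kind.

### B. Reduction to unweighted networks

Fix a weighted network and an eigenpair with $\kappa>0$. We approximate its value of $\int h\,d\mu$ by a network with a simple mode.

First we make the eigenvalue simple. Let $\Pi$ be the orthogonal projection onto vectors of zero mean, and $\Pi_\phi$ the projection onto $\phi$. Replace $K$ by $K+\vartheta(C\Pi+\Pi_\phi)$ with $\vartheta>0$. This adds to $c_{ij}$ the amount

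$$
\vartheta\,m_im_j\left(\frac{C}{\sum_lm_l}-\frac{\phi_i\phi_j}{\langle\phi,\phi\rangle}\right),
$$

which is positive for all pairs if $C$ is large. The eigenvalue of $\phi$ increases by $\vartheta(C+1)$, while those of all other nonconstant modes increase by $\vartheta C$. For small $\vartheta$, it is therefore simple, and $\int h\,d\mu$ changes arbitrarily little. By continuity of simple eigenpairs, all masses and conductances may also be taken rational.

Next we use an equitable partition [21]. Choose an integer $Q$ such that all $n_{ij}=Qc_{ij}/m_i$ are integers. Replace node $i$ by a group of $Rm_i$ nodes, where $R$ is large and sufficiently divisible. Join groups $i$ and $j$ by disjoint complete bipartite graphs, each using $n_{ji}$ nodes of group $i$ and $n_{ij}$ nodes of group $j$. These can cover both groups exactly, since $m_in_{ij}=m_jn_{ji}$. Finally, join all pairs of nodes within each group.

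The resulting graph is connected. On vectors that are constant in each group, its Laplacian acts as $QK$, and its inner product is $R$ times the weighted one. The measure $\mu$ is therefore unchanged. On the orthogonal complement, the links within the groups force all eigenvalues to be at least $R\min_im_i$. For large $R$, the eigenvalue $Q\kappa$ is simple.

Together with Appendix A, this shows that every value $\int h\,d\nu$ with $\nu\in\mathcal P$ can be approximated. Conversely, every $\mu$ belongs to $\mathcal P$ by part (a). This proves Theorem 1(b).

### C. Networks with degrees at most three

Start from a weighted network with $k$ nodes, positive conductances and a simple eigenvalue, as obtained in Appendix B. We use large regions joined by thin channels, an idea familiar from inverse spectral geometry [22].

Replace node $i$ by a balanced binary tree with $\lfloor m_iR^2\rfloor$ nodes. For each pair $i<j$, join the two trees by a path of $\lfloor R/c_{ij}\rfloor$ links, using a different leaf for each path end. All degrees are at most three. Introduce

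$$
\|\psi\|_R^2=R^{-2}\sum\psi^2,\qquad\mathcal E_R(\psi)=R\sum_{\text{links}}(\psi_x-\psi_y)^2 .
$$

The associated operator is $R^3$ times the graph Laplacian.

Consider a sequence of vectors with bounded norm and energy. By the Cauchy–Schwarz inequality, each vector varies by $O(\sqrt{\log R/R})$ on a tree and by $O(1)$ on a path. The vectors are thus uniformly bounded. Along a subsequence, they converge uniformly on tree $i$ to a constant $\psi_i$.

The paths have total mass $O(1/R)$. Hence inner products of such vectors, and of their products, converge to the weighted ones. The Cauchy–Schwarz inequality along the paths also gives

$$
\liminf\mathcal E_R\ge\sum_{i<j}c_{ij}(\psi_i-\psi_j)^2 .
$$

This bound is attained in the limit by vectors that are constant on the trees and linear on the paths.

By the min–max principle, the first $k$ eigenvalues converge to those of the weighted network. The next one diverges, since otherwise we would obtain $k+1$ orthonormal vectors in $\mathbb R^k$. The chosen eigenvalue is therefore simple for large $R$.

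Along a subsequence, the first $k$ eigenvectors converge to an orthonormal eigenbasis. Their weights in Eq. (3) converge to the weights of the limiting measure, which sum to one. Thus $\int h\,d\mu$ converges for every bounded continuous $h$. This proves Theorem 1(c).

### D. Modes with the largest eigenvalue

If $\kappa=\kappa_N$, then $\mu$ is supported on $[0,1]$, and $\int h\,d\mu\in h([0,1])$. It remains to approximate $\delta_s$ for a dense set of $s\in[0,1]$.

Fix a rational $y>1$. On the path $j=0,\dots,R$, take $c_{j,j+1}=y^{-4j}$ and

$$
m_0=\frac1{1+y^3},\qquad m_j=y^{-4j}\quad(0<j<R),\qquad m_R=\frac{y^{3-4R}}{1+y^3}.
$$

The vector $\phi_j=(-y)^j$ is an eigenvector with $\kappa=(1+y)(1+y^3)$. At interior nodes,

$$
(K\phi^2)_j=(y^2-1)^2\phi_j^2=\kappa s\,\phi_j^2,\qquad s=\frac{(y-1)^2}{y^2-y+1}.
$$

These values of $s$ are dense in $[0,1]$. Since $m_j\phi_j^4=1$ in the interior, $\|\phi^2\|^2\ge R-1$. Only the two ends contribute to $\|(K/\kappa-s)\phi^2\|^2$, which stays bounded. Hence $\mu\to\delta_s$ as $R\to\infty$.

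Replace the nodes by groups as in Appendix B, omit the links within the groups, and keep one connected component. Every node of group $i$ still has $n_{ij}$ neighbors in group $j$. Counting links shows that the group sizes remain proportional to $m_i$, so $\mu$ is unchanged.

The component is bipartite, and $\phi$ has opposite signs on its two sides. Reversing the signs on one side turns the Laplacian into an irreducible nonnegative matrix with a positive eigenvector. By the Perron–Frobenius theorem, the eigenvalue is simple and is the largest. This proves Theorem 1(d).

## References

1. A. M. Turing, Phil. Trans. R. Soc. B **237**, 37 (1952).
2. H. G. Othmer and L. E. Scriven, J. Theor. Biol. **32**, 507 (1971).
3. H. Nakao and A. S. Mikhailov, Nature Phys. **6**, 544 (2010).
4. M. Wolfrum, Physica D **241**, 1351 (2012).
5. S. Hata, H. Nakao and A. S. Mikhailov, *Dispersal-induced destabilization of metapopulations and oscillatory Turing patterns in ecological networks*, Sci. Rep. **4**, 3585 (2014); arXiv:1310.6738.
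6. E. Villar-Sepúlveda and A. R. Champneys, *General conditions for Turing and wave instabilities in reaction-diffusion systems*, J. Math. Biol. **86**, 39 (2023).
7. V. Piskovsky, *Turing instabilities for three interacting species*, arXiv:2405.14682.
8. E. Villar-Sepúlveda and A. R. Champneys, *Amplitude equations for wave bifurcations in reaction-diffusion systems*, arXiv:2609.28037.
9. S. Contemori, F. Di Patti, D. Fanelli and F. Miele, *Multiple scale theory of topology driven pattern on directed networks*, arXiv:1508.00148.
10. F. Di Patti, D. Fanelli, F. Miele and T. Carletti, *Ginzburg-Landau approximation for self-sustained oscillators weakly coupled on complex directed graphs*, arXiv:1702.01952.
11. C. Csáki, C. Grojean, H. Murayama, L. Pilo and J. Terning, Phys. Rev. D **69**, 055006 (2004).
12. J. Bonifacio and K. Hinterbichler, *Bootstrap bounds on closed Einstein manifolds*, arXiv:2007.10337.
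13. S. Steinerberger, *On the spectral resolution of products of Laplacian eigenfunctions*, arXiv:1711.09826.
14. C. Schildkraut and R. Speciel, *An inverse problem on eigenfunction triple products*, arXiv:2609.16399.
15. Yu. A. Kuznetsov, *Elements of Applied Bifurcation Theory*, 3rd ed. (Springer, 2004).
16. C. Döbler and G. Peccati, *The fourth moment theorem on the Poisson space*, Ann. Probab. **46**, 1878 (2018).
17. A. Flaxman, A. Frieze and T. Fenner, *High degree vertices and eigenvalues in the preferential attachment graph*, Internet Math. **2**, 1 (2005).
18. P. N. McGraw and M. Menzinger, Phys. Rev. E **77**, 031102 (2008).
19. L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **80**, 2109 (1998).
20. J. L. Forman and M. Sørensen, Scand. J. Stat. **35**, 438 (2008).
21. C. Godsil and G. Royle, *Algebraic Graph Theory* (Springer, 2001).
22. Y. Colin de Verdière, Ann. Sci. École Norm. Sup. **20**, 599 (1987).
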